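\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\cA{\mathcal A}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\cc{\mathfrak c}
\def\la{\langle}
\def\ra{\rangle}
\def\ee{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Exact separable reduction in all Banach spaces]{Exact separable reduction of Fr\'echet subdifferentials in all Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C\'uth and Fabian obtained an isometric separable reduction of Fr\'echet subdifferentials in Asplund spaces.
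We prove their reduction formula in every Banach space: over a rich family of separable subspaces, one linear
isometry extends all subgradients of the restricted function to subgradients of the function itself.
In Asplund spaces the ranges of these isometries can be made to increase with the subspace. We show, in ZFC, that this
can be arranged in all spaces of density $\kappa$ if and only if $\kappa\le\aleph_1$, and that in some
spaces it cannot be arranged under any equivalent norm.
\end{abstract}

\maketitle

\section{Introduction}

Separable reduction of Fr\'echet subdifferentiability goes back to M.~Fabian and N.~V.~Zhivkov \cite{fz}.
In general Banach spaces, M.~Fabian and A.~Ioffe \cite{fi1,fi2} reduced a statement that covers non-emptiness of
subdifferentials, non-triviality of normal cones, fuzzy calculus and the extremal principle. Such results
transfer the existence of \emph{some} subgradient subject to norm estimates.
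M.~C\'uth and M.~Fabian \cite[Theorem 3.1]{cf} (see also \cite{cf2}) reduced the \emph{whole} subdifferential,
at the cost of assuming that the space $X$ is Asplund. For a proper function $f$ they found a rich family of
separable rectangles $V\times Y\subset X\times X^*$ such that restriction to $V$ maps $Y$ isometrically onto $V^*$,
\begin{equation}\label{formula}
\big(\partial_Ff(v)\cap Y\big)|_V=\big(\partial_Ff(v)\big)|_V=\partial_F(f|_V)(v)\quad\text{for every }v\in V,
\end{equation}
and $Y$ increases with $V$. Their argument handles a separable set of functionals in any Banach space
\cite[Theorem 4.9]{cf}; the Asplund property makes such a set exhaust $V^*$.

The present paper removes the Asplund assumption. We make no attempt to list the functionals on $V$.
We only require that every finite configuration in $X$, together with the values of $f$ on it, has
approximate copies in $V$. A limit along these copies then extends all elements of $V^*$ at once.
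Without the function $f$, this is a known way to linear Hahn--Banach extension operators. It is due to
S.~Heinrich and P.~Mankiewicz \cite{hm} and to B.~Sims and D.~Yost \cite{sy}, who used a compactness argument of
J.~Lindenstrauss \cite{l}; see also \cite[Lemma III.4.3]{hww} and \cite{a}. The closest result of this kind
is the first main theorem of L.~Candido, M.~C\'uth and O.~Smetana \cite{ccs}, which provides rich families of rectangles carrying
such operators. What we add is that the operators can be chosen to respect arbitrary functions.

Section 2 constructs these operators (Theorem~\ref{structure}). Section 3 derives from them formula \eqref{formula}
in every Banach space (Theorem~\ref{main}), with a necessarily non-separable $Y$ whenever $V^*$ is non-separable. It also frees
\cite[Theorem 3.6]{cf} from the Asplund assumption (Theorem~\ref{blocks}). Section 4 decides whether the remaining clause, that $Y$
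increases with $V$, can be kept as well. It can in all spaces of density at most $\aleph_1$, and it cannot in a renorming of
$\ell_1(\omega_2)$, even for $f=0$ (Theorem~\ref{dichotomy}). Section 5 presents a space in which no
renorming restores this clause (Theorem~\ref{isomorphic}).

\section{Rich families in general Banach spaces}

Banach spaces are real, and subspaces are closed and linear. We write $U(x,\rho)$ for the open ball with centre $x$ and
radius $\rho$, and $B|_V:=\{x^*|_V:\ x^*\in B\}$ for $B\subset X^*$. Let $\cS(X)$ be the family of all
separable subspaces of $X$. Following \cite{bm}, a family $\cR\subset\cS(X)$ is \emph{rich} if each element of $\cS(X)$ lies
in a member of $\cR$, and $\overline{\bigcup V_n}\in\cR$ for each increasing sequence $(V_n)$ in $\cR$.
The intersection of countably many rich families is rich \cite{bm}. A \emph{block} in a finite product of Banach
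spaces is a product of subspaces of the factors; if there are two factors, it is called a \emph{rectangle}.

Throughout this section $X$ is a Banach space, $\cF$ is a countable set of functions from $X$ to $(-\infty,+\infty]$, and
$\cT$ is a countable (possibly empty) set of bounded linear operators on $X$.

\begin{definition}\label{lifting}
A \emph{lifting} of a subspace $V\subset X$ is a linear mapping $E:V^*\to X^*$ such that, for every $v^*\in V^*$,
\begin{itemize}
\item[(a)] $(Ev^*)|_V=v^*$ and $\|Ev^*\|=\|v^*\|$;
\item[(b)] $\inf_{U(v,\rho)}(f-Ev^*)=\inf_{U(v,\rho)\cap V}(f-v^*)$ for all $f\in\cF$, $v\in V$ and $\rho>0$;
\item[(c)] $T(V)\subset V$ and $T^*Ev^*=E(v^*\circ T|_V)$ for all $T\in\cT$.
\end{itemize}
By $\cL$ we denote the family of all, not necessarily separable, rectangles $V\times Y\subset X\times X^*$ such
that $V$ has a lifting whose range contains $Y$.
\end{definition}

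Given (a), only the inequality ``$\ge$'' in (b) needs a proof. The approximate copies mentioned in the introduction
come from the following form of the L\"owenheim--Skolem argument.

\begin{lemma}\label{copies}
Let $\kappa$ be an infinite cardinal, let $\emptyset\ne A\subset X$, and let $\cG$ be a set of functions
$g:X^{k}\to[-\infty,+\infty]$, where $k\in\N$ depends on $g$. Assume that $|A|,|\cG|\le\kappa$. Then there are a set $C$ with
$A\subset C\subset X$ and $|C|\le\kappa$, mappings $r_j:X\to C$, $j\in J$, and an ultrafilter $\cU$ on $J$ such that
$\{j:\ r_jc=c\}\in\cU$ for every $c\in C$, and
\begin{equation}\label{approx}
\lim_{j,\,\cU}\,g(r_jx_1,\ldots,r_jx_k)=g(x_1,\ldots,x_k)\quad\text{for all }g\in\cG\text{ and }x_1,\ldots,x_k\in X.
\end{equation}
\end{lemma}

\begin{proof}
Fix a compatible metric and a countable base for the compact space $[-\infty,+\infty]$. A \emph{system over} a set $B\subset X$ is
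a finite list of conditions ``$g(t_1,\ldots,t_k)\in O$'', where $g\in\cG$, $O$ is a basic open set, and each $t_i$ is either an
element of $B$ or one of countably many unknowns. If $|B|\le\kappa$, there are at most $\kappa$ such systems.
Put $C_0:=A$. Obtain $C_{n+1}$ by adding to $C_n$ the entries of one solution of each system over $C_n$ that is solvable in $X$.
Then $C:=\bigcup C_n$ has cardinality at most $\kappa$, and every system over $C$ that is solvable in $X$ is solvable in $C$.

Let $J$ consist of all triples $j=(F,G,n)$, where $F\subset X$ and $G\subset\cG$ are finite and $n\in\N$. Direct $J$ coordinatewise
and let $\cU$ be an ultrafilter containing all its tails. Fix $j=(F,G,n)$. For each $g\in G$ and each tuple $(x_1,\ldots,x_k)$ from
$F$, write down one true condition ``$g(x_1,\ldots,x_k)\in O$'' with $O$ basic and of diameter less than $1/n$. Replacing the points of
$F\setminus C$ by distinct unknowns, we get a solvable system over $C$. A solution in $C$ defines $r_j$ on $F\setminus C$.
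Let $r_j$ be the identity on $F\cap C$, and give it arbitrary values from $C$ outside $F$. These mappings have both required properties.
\end{proof}

For $\cF=\cT=\emptyset$, a family as in the next theorem is known from \cite{ccs}. Infima over open balls were separably reduced
in \cite{fir}; the point here is that (b) holds for all linear perturbations $v^*\in V^*$ simultaneously.

\begin{theorem}\label{structure}
The family $\cL$ has the following properties.
\begin{itemize}
\item[(i)] If $\kappa$ is infinite and $V_0\subset X$, $Y\subset X^*$ are subspaces of density at most $\kappa$, then
$V\times Y\in\cL$ for some subspace $V\supset V_0$ of density at most $\kappa$.
\item[(ii)] The closure of the union of any non-empty up-directed subfamily of $\cL$ belongs to $\cL$.
\end{itemize}
In particular, the separable members of $\cL$ form a rich family in $X\times X^*$, and for each $Y\in\cS(X^*)$ the
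family $\{V\in\cS(X):\ V\times Y\in\cL\}$ is rich in $X$.
\end{theorem}

\begin{proof}
(i) Let $A\subset V_0$ and $D\subset Y$ be dense sets of cardinality at most $\kappa$. Apply Lemma~\ref{copies} to the set $\cG$
consisting of the members of $\cF$, the members of $D$, and the functions
$$
(x,x',x'')\mapsto\|qx+q'x'-x''\|\quad(q,q'\in\Q),\qquad (x,x')\mapsto\|Tx-x'\|\quad(T\in\cT).
$$
Put $V:=\overline C$. All limits below are taken along $\cU$. By \eqref{approx}, for $x,x'\in X$, $q,q'\in\Q$ and $T\in\cT$,
\begin{equation}\label{almostlinear}
\lim\|q\,r_jx+q'r_jx'-r_j(qx+q'x')\|=0\quad\text{and}\quad\lim\|Tr_jx-r_j(Tx)\|=0.
\end{equation}
Taking here $x,x'\in C$, we see that $qx+q'x'$ and $Tx$ lie in $V$. So $V$ is a subspace invariant under $\cT$, and it contains $V_0$.
Also by \eqref{approx}, the equality
\begin{equation}\label{distance}
\lim\|r_jx-v\|=\|x-v\|,\qquad x\in X,
\end{equation}
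holds for $v\in C$, and hence for all $v\in V$. Define
$$
\la Ev^*,x\ra:=\lim\,\la v^*,r_jx\ra,\qquad v^*\in V^*,\ x\in X.
$$
By \eqref{distance} with $v=0$, this limit has absolute value at most $\|v^*\|\|x\|$. By \eqref{almostlinear}, it is $\Q$-linear
in $x$. Therefore $Ev^*\in X^*$ and $\|Ev^*\|\le\|v^*\|$. The mapping $E$ is linear, and $Ev^*$ agrees with $v^*$ on $C$. This gives (a).
Property (c) follows from the second equality in \eqref{almostlinear}.

To verify (b), fix $x\in U(v,\rho)$. By \eqref{distance}, the set of $j$ with $r_jx\in U(v,\rho)\cap V$ belongs to $\cU$. Since $f\in\cG$,
$$
f(x)-\la Ev^*,x\ra=\lim\big(f(r_jx)-\la v^*,r_jx\ra\big)\ge\inf_{U(v,\rho)\cap V}(f-v^*).
$$
Finally, \eqref{approx} says that $E(y|_V)=y$ for $y\in D$. The range of $E$ is closed, so it contains $Y$.

(ii) Let $(V_i\times Y_i)$ be an increasing net in $\cL$, with corresponding liftings $E_i$. Put $V:=\overline{\bigcup V_i}$ and
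$Y:=\overline{\bigcup Y_i}$. Using an ultrafilter that contains all tails of the index set, define
$$
Ev^*:=w^*\text{-}\lim_i E_i(v^*|_{V_i}),\qquad v^*\in V^*.
$$
Then $E$ is linear, $\|E\|\le1$, and $Ev^*$ agrees with $v^*$ on every $V_i$; thus (a) holds. Property (c) passes to the limit
because $T^*$ is weak$^*$ continuous. If $y\in Y_{i_0}$, then $E_i(y|_{V_i})=y$ for all $i\ge i_0$, and so $E(y|_V)=y$.
Hence the range of $E$ contains $Y$.

As for (b), let $v\in V$ and $x\in U(v,\rho)$. Choose $\eta>0$ with $\|x-v\|+2\eta<\rho$, and then $i_0$ and $v'\in V_{i_0}$ with
$\|v-v'\|<\eta$. We have $x\in U(v',\rho-\eta)\subset U(v,\rho)$. So, for $i\ge i_0$,
$$
f(x)-\la E_i(v^*|_{V_i}),x\ra\ge\inf_{U(v',\rho-\eta)\cap V_i}(f-v^*)\ge\inf_{U(v,\rho)\cap V}(f-v^*),
$$
and it remains to pass to the limit.
\end{proof}

\section{Separable reduction of Fr\'echet subdifferentials}

Let $f:X\to(-\infty,+\infty]$ be finite at $x$. The \emph{Fr\'echet subdifferential} $\partial_Ff(x)$ consists of those $x^*\in X^*$
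such that for every $\ee>0$ the inequality $f(x+h)-f(x)-\la x^*,h\ra\ge-\ee\|h\|$ holds for all $h$ near $0$. If $f(x)=+\infty$, we put
$\partial_Ff(x):=\emptyset$.

\begin{theorem}[Main]\label{main}
Let $X$ be an arbitrary Banach space and let $\cF$ be a countable set of functions from $X$ to $(-\infty,+\infty]$. Then there is a rich
family $\cR$ of rectangles in $X\times X^*$, whose first coordinates form a rich family in $X$, with the following property.
For every $V\times Y\in\cR$ there is a subspace $\widehat Y$, $Y\subset\widehat Y\subset X^*$, such that restriction to $V$ maps $\widehat Y$
isometrically onto $V^*$ and
\begin{equation}\label{exact}
\big(\partial_Ff(v)\cap\widehat Y\big)|_V=\big(\partial_Ff(v)\big)|_V=\partial_F(f|_V)(v)\quad\text{for all }f\in\cF\text{ and }v\in V.
\end{equation}
\end{theorem}

\begin{remark}
If $X$ is Asplund, \cite[Theorem 2.3]{cf} provides a rich family of rectangles $V\times Y$ such that $Y|_V=V^*$ and $Y$ increases with
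$V$. On its intersection with $\cR$ we must have $\widehat Y=Y$, and \cite[Theorem 3.1]{cf} follows. If $X$ is not Asplund,
then $V^*$, and so $\widehat Y$, is non-separable for all sufficiently large $V$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\cT:=\emptyset$ and let $\cR$ consist of the separable members of $\cL$. Its first coordinates form the family
$\{V\in\cS(X):\ V\times\{0\}\in\cL\}$. Both families are rich by Theorem~\ref{structure}. Given $V\times Y\in\cR$, choose a lifting $E$ of $V$
whose range $\widehat Y$ contains $Y$. By (a), restriction maps $\widehat Y$ isometrically onto $V^*$.

For $f(x)<+\infty$, $x^*\in X^*$ and $\rho>0$ put
$$
m_f(x,x^*,\rho):=\sup\big\{f(x)+\la x^*,h\ra-f(x+h):\ \|h\|<\rho\big\}\in[0,+\infty].
$$
Then $x^*\in\partial_Ff(x)$ if and only if $m_f(x,x^*,\rho)=o(\rho)$ as $\rho\downarrow0$; for the ``if'' part let $\rho$ decrease to $\|h\|$.
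Property (b) says that
\begin{equation}\label{modulus}
m_f(v,Ev^*,\rho)=m_{f|_V}(v,v^*,\rho)
\end{equation}
whenever $v\in V$, $f(v)<+\infty$, $v^*\in V^*$ and $\rho>0$. Hence $v^*\in\partial_F(f|_V)(v)$ implies
$Ev^*\in\partial_Ff(v)\cap\widehat Y$. So the last set in \eqref{exact} is contained in the first one. The inclusions from left to right are trivial.
\end{proof}

\begin{remark}
By \eqref{modulus}, the same $V$ and $\widehat Y$ satisfy \eqref{exact} for every subdifferential defined by a condition on the function
$m(\rho)=m_f(x,x^*,\rho)$ that passes to smaller non-negative functions. Examples are the $\ee$-Fr\'echet subdifferentials
($\limsup_{\rho\downarrow0}m(\rho)/\rho\le\ee$), the proximal subdifferential ($m(\rho)=O(\rho^2)$ as $\rho\downarrow0$), and the
subdifferential of convex analysis ($m\equiv0$). Theorem~\ref{structure} also gives the reduction to subspaces of density at most $\kappa$, for
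any infinite $\kappa$.
\end{remark}

Since one linear isometry serves all points and all functions, sum rules are reduced with no loss in constants.

\begin{corollary}
Let $V\times Y\in\cR$, $f_1,\ldots,f_k\in\cF$, $v_1,\ldots,v_k\in V$, $y\in Y$ and $t\ge0$. Then
$$
y\in\sum_{i=1}^k\partial_Ff_i(v_i)+tB_{X^*}\quad\Longleftrightarrow\quad y|_V\in\sum_{i=1}^k\partial_F(f_i|_V)(v_i)+tB_{V^*}.
$$
\end{corollary}

\begin{proof}
For ``$\Rightarrow$'', restrict to $V$. For ``$\Leftarrow$'', apply $E$ and use that $E(y|_V)=y$.
\end{proof}

The last result of this section was proved for Asplund $X$ in \cite[Theorem 3.6]{cf}, as a strengthening of the main result of \cite{fi2}
in that class of spaces.

\begin{theorem}\label{blocks}
Let $X,Z_1,\ldots,Z_k$ be arbitrary Banach spaces, let $T_i:Z_i\to X$ be bounded linear operators, let $z_i^*\in Z_i^*$, and let
$f:X\to(-\infty,+\infty]$. Then there is a rich family of blocks in $Z_1\times\cdots\times Z_k\times X$ such that each of its members
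$U_1\times\cdots\times U_k\times V$ satisfies $T_i(U_i)\subset V$ for all $i$ and admits a subspace $Y\subset X^*$ for which
\begin{itemize}
\item[(i)] restriction to $V$ maps $Y$ isometrically onto $V^*$;
\item[(ii)] formula \eqref{formula} holds;
\item[(iii)] $\|T_i^*x^*-z_i^*\|=\|(T_i|_{U_i})^*(x^*|_V)-z_i^*|_{U_i}\|$ for all $x^*\in Y$ and all $i$.
\end{itemize}
\end{theorem}

\begin{proof}
Give $Z:=Z_1\times\cdots\times Z_k\times X$ the maximum norm, regard the factors as its subspaces, and let $P_1,\ldots,P_k,P$ be the
projections onto them. Apply Theorem~\ref{structure} in $Z$, with $\cF:=\{f\circ P\}$ and with $\cT$ consisting of $P$, all $P_i$ and all $T_iP_i$.
We get a rich family of subspaces $W\subset Z$, each having a lifting $E$ whose range contains all $z_i^*\circ P_i$.
Being invariant under $\cT$, such a $W$ is a block $U_1\times\cdots\times U_k\times V$ with $T_i(U_i)\subset V$.

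For $v^*\in V^*$ put $E_0v^*:=\big(E(v^*\circ P|_W)\big)|_X$, and let $Y$ be the range of $E_0$. By (c) applied to $P$, we have
$E(v^*\circ P|_W)=(E_0v^*)\circ P$. Thus $E_0$ satisfies (a), which gives (i). It satisfies (b) for $f$, because $P$ maps the open balls of
$Z$ and of $W$ centred at $v\in V$ onto the corresponding balls of $X$ and of $V$. So (ii) follows as in Theorem~\ref{main}.
Finally, if $x^*\in Y$, then by (c) the functional
$$
(T_i^*x^*-z_i^*)\circ P_i=(T_iP_i)^*(x^*\circ P)-z_i^*\circ P_i
$$
lies in the range of $E$. Its norm therefore equals the norm of its restriction to $W$, and this is (iii).
\end{proof}

\section{Monotonicity versus density}

Theorem~\ref{main} does not relate the spaces $\widehat Y$ that belong to different $V$. We now examine whether they can be made to
increase with $V$, as they do in \cite{cf}.

\begin{definition}
A \emph{monotone system} in a Banach space $X$ consists of a rich family $\cR\subset\cS(X)$ and subspaces $Y_V\subset X^*$, $V\in\cR$,
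such that restriction to $V$ maps $Y_V$ bijectively onto $V^*$, and $Y_V\subset Y_W$ whenever $V,W\in\cR$ and $V\subset W$.
The system is \emph{isometric} if all these bijections are isometries.
\end{definition}

We do not ask the spaces $Y_V$ to be separable or to cover $X^*$.

\begin{theorem}\label{dichotomy}
For an infinite cardinal $\kappa$ the following are equivalent.
\begin{itemize}
\item[(i)] $\kappa\le\aleph_1$.
\item[(ii)] For every Banach space $X$ of density $\kappa$ and every $f:X\to(-\infty,+\infty]$, there is an isometric monotone system in $X$
such that \eqref{formula} holds with $Y=Y_V$ for all $V\in\cR$.
\item[(iii)] Every Banach space isomorphic to $\ell_1(\kappa)$ has an isometric monotone system.
\end{itemize}
\end{theorem}

We need two lemmas of a standard set-theoretic kind; compare the first one with the passage from rich families to
$\omega$-monotone mappings in \cite{c}. Let $\varphi$ assign a countable subset of a set $I$ to every finite subset of $I$.
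Call $C\subset I$ \emph{closed} if $\varphi(F)\subset C$ for all finite $F\subset C$. Intersections and increasing unions of closed sets are
closed, and every infinite subset of $I$ lies in a closed set of the same cardinality.

\begin{lemma}\label{closed}
Let $\cR$ be rich in $X$, let $\{e_i:\ i\in I\}$ be linearly dense in $X$, and put $X_C:=\overline{\rm sp}\,\{e_i:\ i\in C\}$ for $C\subset I$.
Then there is $\varphi$ such that $X_C\in\cR$ for every countable closed $C\subset I$.
\end{lemma}

\begin{proof}
By induction on the size of a finite set $F\subset I$, choose $V_F\in\cR$ containing $X_F$ and all $V_G$ with $G\subsetneq F$. Choose a countable
$\varphi(F)$ with $V_F\subset X_{\varphi(F)}$. If a closed set $C$ is the union of finite sets $F_1\subset F_2\subset\cdots$, then
$X_C=\overline{\bigcup V_{F_n}}\in\cR$.
\end{proof}

When a monotone system on $\cR$ is given, we abbreviate $Y_{X_C}$ to $Y_C$. As usual, an ordinal is the set of its predecessors.
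For every $0<\beta<\omega_2$ we fix a surjection $g_\beta:\omega_1\to\beta$.

\begin{lemma}\label{reach}
Let $I\supset\omega_2$ and let $\varphi$ be as above. Say that an ordinal $\beta\in[\omega_1,\omega_2)$ is \emph{reachable} from a countable closed set $M$
if there is a countable closed set $N\supset M\cup\{\beta\}$ with $N\cap\beta\subset M$. Then there is a countable closed set $M$ such that the
ordinals reachable from it are unbounded in $\omega_2$.
\end{lemma}

\begin{proof}
Suppose not. For every countable closed $M$ choose $b(M)\in[\omega_1,\omega_2)$ greater than all ordinals reachable from $M$. Build an
increasing chain $(M_\xi)_{\xi<\omega_1}$ of countable closed sets, taking unions at limit stages, so that $M_{\xi+1}$ contains $b(M_\xi)$ and all
$g_\gamma(\eta)$ with $0\ne\gamma\in M_\xi\cap\omega_2$ and $\eta\le\xi$. Let $J$ be the union of the chain. Then $J\cap\omega_2$ is an ordinal
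$\beta<\omega_2$, and $\beta>b(M_\xi)$ for all $\xi$.

Now choose countable closed sets $N_0\subset N_1\subset\cdots$ and countable ordinals $\xi_0<\xi_1<\cdots$ such that $\beta\in N_0$ and
$N_n\cap J\subset M_{\xi_n}\subset N_{n+1}$. For $N:=\bigcup N_n$ and $\xi:=\sup\xi_n$ we get $N\cap J=M_\xi$. Since $\beta\subset J$, the ordinal
$\beta$ is reachable from $M_\xi$. This contradicts $\beta>b(M_\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
(i)$\Rightarrow$(ii). If $X$ is separable, take $\cR:=\{X\}$. Otherwise we compose liftings along a chain (for transfinite chains of
Hahn--Banach extension operators, cf.\ \cite{sy}). Theorem~\ref{structure}, with $\cF=\{f\}$ and $\cT=\emptyset$, yields a strictly increasing
chain $(V_\alpha)_{\alpha<\omega_1}$ in $\cS(X)$ with union $X$, such that $V_\lambda=\overline{\bigcup_{\alpha<\lambda}V_\alpha}$ for limit
$\lambda$ and every $V_\alpha$ has a lifting $E_\alpha$. This chain is a rich family. Put
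$$
Y_\alpha:=\big\{x^*\in X^*:\ x^*\text{ agrees with }E_\beta(x^*|_{V_\beta})\text{ on }V_{\beta+1}\text{ for every }\beta\in[\alpha,\omega_1)\big\}.
$$
These subspaces increase with $\alpha$. Every $v^*\in V_\alpha^*$ has exactly one extension in $Y_\alpha$, and this extension has the same norm.
Indeed, the definition prescribes a norm-preserving extension from $V_\beta$ to $V_{\beta+1}$, and continuity prescribes one at limit stages.

It remains to check (b) for this extension operator, since \eqref{formula} then follows as in Theorem~\ref{main}. Fix $x^*\in Y_\alpha$ and a ball
$U:=U(v,\rho)$ with $v\in V_\alpha$. For $\beta\ge\alpha$ put $x_\beta^*:=E_\beta(x^*|_{V_\beta})$ and
$$
\mu_\beta:=\inf_{U\cap V_\beta}(f-x^*)=\inf_U\,(f-x_\beta^*).
$$
We prove by induction that $\mu_\beta\ge\mu_\alpha$. As $x^*=x_\beta^*$ on $V_{\beta+1}$, we have $\mu_{\beta+1}\ge\mu_\beta$. Let $\lambda>\alpha$ be a
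limit ordinal and $w\in U\cap V_\lambda$. For $\beta\in[\alpha,\lambda)$ the inductive hypothesis gives $f(w)-\la x_\beta^*,w\ra\ge\mu_\alpha$, while
$$
|\la x_\beta^*-x^*,w\ra|\le2\|x^*\|\operatorname{dist}(w,V_\beta)\longrightarrow0\quad\text{as }\beta\uparrow\lambda.
$$
Hence $\mu_\lambda\ge\mu_\alpha$. Since the chain covers $X$, we conclude that $\inf_U(f-x^*)\ge\mu_\alpha$, as required.

\smallskip
(ii)$\Rightarrow$(iii). Take $f:=0$.

\smallskip
(iii)$\Rightarrow$(i). Let $\kappa\ge\aleph_2$. Put $D:=\omega_2\times\omega_1$ and let $\cA$ be the family of the following subsets of $D$
(rows, tails of columns, and graphs):
$$
R_\alpha:=\{\alpha\}\times\omega_1,\qquad K_{\alpha,\xi}:=\{(\gamma,\xi):\ \alpha<\gamma<\omega_2\},\qquad
G_\beta:=\{(g_\beta(\eta),\eta):\ \eta<\omega_1\},
$$
where $\alpha<\omega_2$, $\xi<\omega_1$ and $0<\beta<\omega_2$. Let $I$ be the disjoint union of $\kappa$, $D$ and $\cA$; then $|I|=\kappa$.
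Thus each $A\in\cA$ is a set of coordinates, and it is also a coordinate itself. For $y=(y_i)\in\ell_\infty(I)$ put
$$
\tn{y}:=\max\Big\{\|y\|_\infty,\ \sup_{A\in\cA}\Big(|y_A|+\sup_{i,j\in A}|y_i-y_j|\Big)\Big\}.
$$
This is an equivalent weak$^*$ lower semicontinuous norm, so it is dual to an equivalent norm on $\ell_1(I)$. Let $X$ be $\ell_1(I)$ with the
latter norm, and suppose that $X$ has an isometric monotone system.

Apply Lemma~\ref{closed} to the unit vectors. Enlarging $\varphi$, we may assume that every closed set $C$ has these properties:
$0\in C$; $C\cap D=(C\cap\omega_2)\times(C\cap\omega_1)$; and for $\alpha\in C\cap\omega_2$ and $\xi\in C\cap\omega_1$, the set $C$ has as
elements $\alpha+1$, $R_\alpha$, $K_{\alpha,\xi}$ and, if $\alpha>0$, also $G_\alpha$ and $g_\alpha(\xi)$.

\smallskip
\noindent\emph{Claim. Let $C$ be countable and closed, $A\in\cA\cap C$, and $y\in Y_C$. If $y$ is constant on $A\cap C$, then $y$ is constant on $A$.}

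\smallskip
We use two observations. First, if $z\in Y_C$ agrees on $C$ with some $z'\in X^*$, then $\tn z\le\tn{z'}$, because the system is isometric.
Second, if $\tn z\le1$ and $z_A=1$, then $z$ is constant on $A$.

Let $d\in\ell_\infty(I)$ be the unit vector at the coordinate $A$; then $\tn d=1$. Let $u\in Y_C$ agree with $d$ on $C$. By the two observations,
$u$ is constant on $A$. So $w:=y-y_Au\in Y_C$ is constant on $A\cap C$, and $w_A=0$. Change $w$ on $A\setminus C$ to get a vector $w'$ that is
constant on $A$, and take $t>0$ with $t\tn{w'}\le1$. Then $\tn{d+tw'}\le1$: the terms of the norm involving the coordinate $A$ equal $1$, and all
other terms are the same as for $tw'$. Now $u+tw\in Y_C$ agrees with $d+tw'$ on $C$, and its coordinate $A$ equals $1$. By the two observations, $u+tw$ is
constant on $A$. Hence so are $w$ and $y$, and the claim is proved.

\smallskip
Take $M$ from Lemma~\ref{reach}. Choose ordinals $\alpha,\beta$ reachable from $M$ with $\sup(M\cap\omega_2)<\alpha<\beta$, and let
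$N_\alpha,N_\beta$ be the witnessing sets. Let $y\in Y_M$ agree on $M$ with the characteristic function of the set $G_\beta\subset D$.
By monotonicity, $y$ belongs to $Y_{N_\alpha}$ and to $Y_{N_\beta}$. We apply the claim three times.

Both coordinates of any point of $G_\beta\cap N_\beta$ lie in $N_\beta\cap\beta\subset M$. So $G_\beta\cap N_\beta$ is a subset of $M$, and $y=1$ on it.
It is non-empty, as it contains $(g_\beta(0),0)$. The claim for $N_\beta$ gives $y=1$ on $G_\beta$.

Let $\xi\in M\cap\omega_1$. Then $\gamma:=g_\beta(\xi)$ lies in $N_\beta\cap\beta\subset M$, so $K_{\gamma,\xi}\in M$. The set $K_{\gamma,\xi}$ is
disjoint from $G_\beta$ and contains the point $(\gamma+1,\xi)$ of $M$. The claim for $M$ gives $y=0$ on $K_{\gamma,\xi}$. Since $\alpha>\gamma$, we get
$y_{(\alpha,\xi)}=0$.

Thus $y$ vanishes on the non-empty set $\{\alpha\}\times(M\cap\omega_1)=R_\alpha\cap N_\alpha$. The claim for $N_\alpha$ gives $y=0$ on $R_\alpha$.
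But $\alpha<\beta$ is a value of $g_\beta$, so $R_\alpha$ meets $G_\beta$. This is a contradiction.
\end{proof}

\begin{remark}
Let $f$ be the norm on $\ell_1(I)$ just constructed, and give $\ell_1(I)$ any equivalent norm, for instance the canonical one.
Then no monotone system satisfies \eqref{formula} for this convex Lipschitz function. Indeed, $\partial_Ff(0)$ and $\partial_F(f|_V)(0)$ are the
dual unit balls of the norms $f$ and $f|_V$, so \eqref{formula} at $v=0$ would make the system isometric for the norm $f$.
\end{remark}

\section{Monotonicity versus renorming}

With its canonical norm, $\ell_1(\kappa)$ has an isometric monotone system, given by coordinate subspaces. So the example above leaves open
whether every Banach space acquires one after renorming. The answer is negative. Note that the existence of a (not necessarily isometric)
monotone system does not depend on the choice of an equivalent norm. We write $\cc:=2^{\aleph_0}$.

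\begin{theorem}\label{isomorphic}
There is a Banach space of density $\cc^+$ that has no monotone system.
\end{theorem}

\begin{proof}
Fix a set $\Gamma$ of cardinality $\cc$, a point $\gamma_0\in\Gamma$, and a set $\Lambda$ of $\cc^+$ many functions $a:\Gamma\to\{-1,1\}$ with
$a(\gamma_0)=1$. Let $S$ be the set of all finite sequences in $\Lambda$, including the empty one, and put $I:=S\times\Gamma$.
For $y\in\R^I$ and $s\in S$ let $y_s:=y(s,\cdot)\in\R^\Gamma$ be the $s$-th row of $y$. Put $p_a(z):=\|z-z(\gamma_0)a\|_\infty$ for $a\in\Lambda$,
$z\in\R^\Gamma$, and
$$
\tn y:=\max\Big\{\Big(\sum_{s\in S}\|y_s\|_\infty^2\Big)^{1/2},\ \sup_{(b_0,\ldots,b_m)\in S}\ \sum_{k=0}^m p_{b_k}\big(y_{(b_0,\ldots,b_{k-1})}\big)\Big\}\in[0,+\infty].
$$
The set $B:=\{y:\ \tn y\le1\}\subset[-1,1]^I$ is convex, symmetric and pointwise compact, and it contains all unit vectors. Let $X$ be the
completion of $c_{00}(I)$ under the norm $\|x\|:=\sup_{y\in B}\sum_iy(i)x(i)$. By the bipolar theorem, $X^*=\{y:\ \tn y<+\infty\}$, with the norm $\tn\cdot$.
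The unit vectors $e_i$ of $X$ are $1$-separated, so $X$ has density $\cc^+$. Every $y\in X^*$ has only countably many non-zero rows,
so its support has cardinality at most $\cc$.

Suppose that $X$ has a monotone system, and apply Lemma~\ref{closed} to $(e_i)$. For every $s\in S$ there is a closed set
$J_s\supset\{s\}\times\Gamma$ of cardinality $\cc$ that contains the support of every element of
$$
H_s:=\bigcup\{Y_C:\ C\subset J_s\text{ countable and closed}\}.
$$
Indeed, a set of cardinality $\cc$ has $\cc$ countable subsets, and $|Y_C|=|X_C^*|\le\cc$ for each countable closed $C$. So it suffices to add the
required supports and close under $\varphi$, repeating this $\omega_1$ times. The same count gives $|H_s|\le\cc$. Distinct elements of $\Lambda$ are at
distance $2$ in $\ell_\infty(\Gamma)$, and $|\Lambda|>\cc$. Hence there is $a^s\in\Lambda$ such that
\begin{equation}\label{far}
\|y_s-a^s\|_\infty\ge1\quad\text{for every }y\in H_s.
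\end{equation}

Define recursively $s_0:=\emptyset$, $a_k:=a^{s_k}$ and $s_{k+1}:=(a_0,\ldots,a_k)$. Let $u^k\in\R^I$ have its $s_k$-th row equal to $a_k$ and all
other rows zero. For $n\ge4$ and any signs $\ee_k=\pm1$ we have
\begin{equation}\label{small}
\tn{\ee_0u^0+\cdots+\ee_{n-1}u^{n-1}}=\sqrt n.
\end{equation}
To see this, consider the sum in the definition of $\tn\cdot$ that corresponds to a sequence $(b_0,\ldots,b_m)$. Its $k$-th term can be non-zero only if
$(b_0,\ldots,b_{k-1})=s_k$ and $b_k\ne a_k$. This happens for at most one $k$, and the term is then at most $2$. In particular, each $u^k$ lies in $X^*$.

Let $C$ be a countable closed set containing all points $(s_k,\gamma_0)$. The sets $C_k:=C\cap J_{s_k}$ are closed. Let $y^k\in Y_{C_k}\subset H_{s_k}$
agree with $u^k$ on $C_k$. Both $y^k$ and $u^k$ vanish outside $J_{s_k}$, so they agree on all of $C$. By monotonicity, $y^k\in Y_C$. Moreover
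$y^k(s_k,\gamma_0)=1$, and so \eqref{far} gives $p_{a_k}(y^k_{s_k})\ge1$.

By the open mapping theorem, the restriction mapping $Y_C\to X_C^*$ has an inverse of finite norm $L$. From \eqref{small} we get, for all $n\ge4$ and all signs,
$$
\sum_{k<n}p_{a_k}\Big(\sum_{j<n}\ee_jy^j_{s_k}\Big)\le\tn{\ee_0y^0+\cdots+\ee_{n-1}y^{n-1}}\le L\sqrt n.
$$
Now average over all choices of signs. Since $p_{a_k}$ is a seminorm and the average of $\ee_k\sum_j\ee_jy^j_{s_k}$ is $y^k_{s_k}$, the average
of the $k$-th summand on the left is at least $p_{a_k}(y^k_{s_k})\ge1$. Thus $n\le L\sqrt n$ for all $n\ge4$, which is impossible.
\end{proof}

\begin{remark}
Under the continuum hypothesis the density in Theorem~\ref{isomorphic} is the least possible, by Theorem~\ref{dichotomy}. We do not know whether
ZFC alone provides a space of density $\aleph_2$ with no monotone system at all.
\end{remark}

\begin{thebibliography}{99}

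\bibitem{a} T.~A.~Abrahamsen, \emph{Linear extensions, almost isometries, and diameter two}, Extracta Math. \textbf{30} (2015), 135--151.

\bibitem{bm} J.~M.~Borwein, W.~B.~Moors, \emph{Separable determination of integrability and minimality of the Clarke subdifferential mapping},
Proc. Amer. Math. Soc. \textbf{128} (2000), 215--221.

\bibitem{ccs} L.~Candido, M.~C\'uth, O.~Smetana, \emph{Note on almost isometric ideals and local retracts in Banach and metric spaces}, arXiv:2312.07749.

\bibitem{c} M.~C\'uth, \emph{Separable determination in Banach spaces}, arXiv:1608.03685.

\bibitem{cf} M.~C\'uth, M.~Fabian, \emph{Separable reduction of Fr\'echet subdifferentiability in Asplund spaces}, arXiv:1505.07604.

\bibitem{cf2} M.~C\'uth, M.~Fabian, \emph{Asplund spaces characterized by rich families and separable reduction of Fr\'echet subdifferentiability},
J. Funct. Anal. \textbf{270} (2016), 1361--1378.

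\bibitem{fi1} M.~Fabian, A.~Ioffe, \emph{Separable reduction in the theory of Fr\'echet subdifferentials}, Set-Valued Var. Anal. \textbf{21} (2013), 661--671.

\bibitem{fi2} M.~Fabian, A.~Ioffe, \emph{Separable reductions and rich families in the theory of Fr\'echet subdifferentials},
J. Convex Anal. \textbf{23} (2016), 631--648.

\bibitem{fir} M.~Fabian, A.~Ioffe, J.~P.~Revalski, \emph{A general scheme for separably reducible properties}, arXiv:2205.01599.

\bibitem{fz} M.~Fabian, N.~V.~Zhivkov, \emph{A characterization of Asplund spaces with the help of local $\ee$-supports of Ekeland and Lebourg},
C. R. Acad. Bulgare Sci. \textbf{38} (1985), 671--674.

\bibitem{hww} P.~Harmand, D.~Werner, W.~Werner, \emph{$M$-ideals in Banach spaces and Banach algebras}, Lecture Notes in Math. 1547, Springer, 1993.

\bibitem{hm} S.~Heinrich, P.~Mankiewicz, \emph{Applications of ultrapowers to the uniform and Lipschitz classification of Banach spaces},
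Studia Math. \textbf{73} (1982), 225--251.

\bibitem{l} J.~Lindenstrauss, \emph{On nonseparable reflexive Banach spaces}, Bull. Amer. Math. Soc. \textbf{72} (1966), 967--970.

\bibitem{sy} B.~Sims, D.~Yost, \emph{Linear Hahn--Banach extension operators}, Proc. Edinburgh Math. Soc. \textbf{32} (1989), 53--57.

\end{thebibliography}

\end{document}
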